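\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\cost}{{\rm cost}}

\begin{document}

\title{Phylogenetic incompatibility via linear algebra and triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of quartet trees on $n$ species is \emph{minimally incompatible} if no phylogenetic tree displays it although every proper subset is displayed by some tree. It is \emph{minimally definitive} if exactly one tree displays it and no proper subset has this property. The largest possible sizes of such sets were known only to lie between about $n^2/4$ and $O(n^3)$. We show that both are asymptotic to $n^2/2$: they lie between $\binom n2-4n\log_2n$ and $\binom{n-2}{2}+1$. The upper bound comes from a representable matroid on the set of quartets, and it extends to arbitrary collections of trees and characters. The lower bound comes from a correspondence with triangulations of a convex polygon. This correspondence also gives arbitrarily large minimally incompatible sets of characters with six states, where eight states were needed before. For supertree methods, the results mean that any input can be cut down in polynomial time to fewer than $n^2/2$ of its members without changing the set of binary parent trees. Moreover, about $n^2$ weighted quartets, up to logarithmic factors, approximate the quartet discordance of all binary trees at once.
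\end{abstract}

\section{Introduction}

Phylogenetic trees that have been estimated on overlapping sets of species may contradict each other, or they may fit together in only one way. In either case it is natural to ask how much of the data is responsible. Huber, Moulton and Steel \cite{HMS} described the patterns of taxon coverage on which rooted trees can never conflict, namely those that satisfy a Hall-type inequality. For unrooted trees the analogous inequality is sufficient, by a theorem of Gr\"unewald \cite{Gru}. The paper \cite{HMS} ends by asking how such set systems are related to matroids. Here we use a matroid to answer the complementary question: when trees on $n$ species do conflict, or do determine a parent tree, how many of them can be needed to show it?

For rooted trees the answer is linear. An incompatible set of rooted triples always has an incompatible subset of size at most $n-1$ \cite{SVF}. Unrooted trees are harder, and even for quartet trees it is NP-complete to decide compatibility \cite{Ste}. A tree on $n$ leaves can be defined by $n-3$ quartets, but Dowden \cite{Dow} found minimal defining sets of size $2n-8$. Dietrich, McCartin and Semple \cite{DMS} then found ones of size about $n^2/4$. Shutters, Vakati and Fern\'andez-Baca \cite{SVF} constructed minimally incompatible sets of size $\lfloor\frac{n-2}{2}\rfloor\lceil\frac{n-2}{2}\rceil+1$, and posed the problem of narrowing the gap to the upper bound. For both quantities, the best upper bounds of which we are aware have order $n^3$.

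In this paper we determine both quantities asymptotically. The true order is quadratic, and the known constructions fall short by a factor of two. The upper bound rests on one observation. For a \emph{binary} tree, displaying a quartet is equivalent to a single linear equation in the leaf-to-leaf distances. The equation is part of the classical four-point condition. Bounding a critical set of constraints by the dimension of a space of polynomials is also an old idea, which goes back to Lov\'asz \cite{Lov} and is used for kernelisation in \cite{JP}. As far as we know, the two have not been combined before.

Our work is also motivated by the corresponding question for characters, where the number of states is fixed and the number of species is not. Binary characters are compatible if every two of them are \cite{Bun71}, and three-state characters are compatible if every three of them are \cite{LGS}. It was long conjectured that such a local test exists for every fixed number $r$ of states. Van Iersel, Jones and Kelk \cite{IJK} disproved this for $r\geq 8$, leaving open the cases $4\le r\le 7$. The method that gives our lower bound for quartets also disproves it for $r=6$ and $r=7$.

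We first fix some terminology. Throughout, $X$ is a set of size $n\geq4$.

\subsection{Phylogenetic trees and quartets}

We follow \cite{SS}. A \emph{phylogenetic $X$--tree} is an unrooted tree with leaf set $X$ and no vertex of degree two. It is \emph{binary} if every interior vertex has degree three, in which case it has $2n-3$ edges. A \emph{quartet} $ab|cd$ is a binary tree on four leaves in which $\{a,b\}$ and $\{c,d\}$ are the cherries. A phylogenetic $X$--tree \emph{displays} $ab|cd$ if its path from $a$ to $b$ and its path from $c$ to $d$ have no vertex in common. A binary tree displays exactly one of the three quartets on any four of its leaves.

Let $Q$ be a set of quartets with leaves in $X$. We say that $Q$ is \emph{compatible} if some phylogenetic $X$--tree displays every member of $Q$, and \emph{definitive} if exactly one does. A tree that is not binary has at least two binary refinements, and these display all the quartets that it displays. So in both definitions it is enough to consider binary trees.

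\subsection{Minimal and irredundant sets}

We call $Q$ \emph{minimally incompatible} if it is incompatible and all its proper subsets are compatible. We call it \emph{minimally definitive} if it is definitive and none of its proper subsets is. Let $I(n)$ and $D(n)$, respectively, be the largest sizes of such sets.

A quartet $q\in Q$ is \emph{essential} if some binary $X$--tree displays $Q-\{q\}$ but not $q$. The set $Q$ is \emph{irredundant} if all its members are essential.

\begin{lemma}\label{irr}
Every minimally incompatible set and every minimally definitive set is irredundant.
\end{lemma}

\begin{proof}
Let $q\in Q$. If $Q$ is minimally incompatible, then some binary tree displays $Q-\{q\}$, and this tree cannot display $q$. If $Q$ is minimally definitive and is displayed by $T$, then some binary tree other than $T$ displays $Q-\{q\}$, and again this tree cannot display $q$.
\end{proof}

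Flexibility is another source of irredundant sets. Suppose that $\tau\subseteq\binom X4$ is phylogenetically flexible in the unrooted sense, meaning that every choice of one quartet on each member of $\tau$ is compatible. Then every such choice is irredundant, since any one of its quartets can be altered without losing compatibility.

\section{Main result}

Our main result is the following.

\begin{thm}\label{main}
For all $n\geq 4$,
$$\binom n2-4n\log_2n\ \le\ D(n)\ \le\ \binom{n-2}{2}$$
and
$$\binom n2-4n\log_2n\ \le\ I(n)\ \le\ \binom{n-2}{2}+1 .$$
In particular, $D(n)$ and $I(n)$ are both asymptotic to $n^2/2$.
\end{thm}

We prove the upper bounds in this section and the lower bounds in Section~\ref{tri}.

Consider the vector space of real functions $\delta$ on $\binom X2$. To a quartet $q=ab|cd$ we associate the linear form
$$\lambda_q(\delta)=\delta(a,c)+\delta(b,d)-\delta(a,d)-\delta(b,c).$$
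It is determined by $q$ up to sign, and the sign will not matter. For a set $Q$ of quartets, let $\rk(Q)$ be the dimension of the span of $\{\lambda_q:q\in Q\}$. This is the rank function of a matroid on the set of all quartets, which we call the \emph{quartet matroid}. It is different from the matroid of \cite{DHS}, whose elements are pairs of leaves and which depends on a given tree.

Given a binary $X$--tree $T$ and real edge lengths $\ell$, let $\delta_{T,\ell}(x,y)$ be the length of the path between $x$ and $y$.

\begin{lemma}\label{four}
Suppose that $T$ is binary and that all the lengths $\ell$ are positive. Then $T$ displays $q$ if and only if $\lambda_q(\delta_{T,\ell})=0$. If $T$ does not display $q$, then $|\lambda_q(\delta_{T,\ell})|$ is twice the length of a non-empty path of interior edges of $T$.
\end{lemma}

\begin{proof}
Let $q=ab|cd$. The four leaves span a subtree consisting of a central path, of length $L>0$ say, and four legs, of total length $M$. Of the three sums
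$$\delta(a,b)+\delta(c,d),\qquad \delta(a,c)+\delta(b,d),\qquad \delta(a,d)+\delta(b,c),$$
the one corresponding to the displayed quartet equals $M$, and the other two equal $M+2L$. So $\lambda_q$ takes the value $0$ if $q$ is displayed, and the value $\pm2L$ otherwise.
\end{proof}

\begin{proposition}\label{matroid}
Let $Q$ be a set of quartets with leaves in $X$.
\begin{itemize}
\item[(i)] If $\rk(Q\cup\{q\})=\rk(Q)$, then every binary $X$--tree that displays $Q$ also displays $q$.
\item[(ii)] If $Q$ is irredundant, then $\rk(Q)=|Q|$.
\item[(iii)] If $Q$ is compatible, then $\rk(Q)\le\binom{n-2}{2}$.
\end{itemize}
\end{proposition}

\begin{proof}
For Part (i), let $T$ be a binary tree that displays $Q$, and give it positive lengths $\ell$. By Lemma~\ref{four}, the forms associated with $Q$ vanish at $\delta_{T,\ell}$. Hence so does their linear combination $\lambda_q$, and $T$ displays $q$.

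Part (ii) follows, since by Part (i) the form of an essential quartet is not in the span of the others.

For Part (iii), let $T$ be a binary tree that displays $Q$. The map $\ell\mapsto\delta_{T,\ell}$ is linear. It is also injective, because the edge lengths of a phylogenetic tree are determined by its leaf-to-leaf distances \cite{SS}. Its image therefore has dimension $2n-3$. For $q\in Q$, the form $\lambda_q$ vanishes on the image of the positive orthant, and so on the whole image. Thus
$$\rk(Q)\le\binom n2-(2n-3)=\binom{n-2}{2}.\qedhere$$
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{main}]
A minimally definitive set $Q$ is irredundant by Lemma~\ref{irr}, and it is compatible. So $|Q|=\rk(Q)\le\binom{n-2}2$ by Proposition~\ref{matroid}.

If $Q$ is minimally incompatible and $q\in Q$, then $Q-\{q\}$ is irredundant and compatible. Hence $|Q|-1\le\binom{n-2}2$.
\end{proof}

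Proposition~\ref{matroid}(ii) also shows that every choice of quartets on a flexible collection is independent in the quartet matroid. By \cite{Gru}, this applies to every slim collection of sets of size four.

\section{Triangulations}\label{tri}

Let $\Pi$ be a convex polygon whose $n$ \emph{sides} are labelled by the elements of $X$. A \emph{diagonal} joins two non-adjacent vertices of $\Pi$. A \emph{triangulation} is a set of $n-3$ pairwise non-crossing diagonals. Each triangulation $\Delta$ has a dual binary $X$--tree $T_\Delta$, whose interior vertices are the triangles of $\Delta$ and whose leaves are the sides of $\Pi$.

Suppose that $uv$ is a diagonal, that $a$ and $b$ are the sides meeting at $u$, and that $c$ and $d$ are the sides meeting at $v$. These four sides are distinct, and we put
$$q(uv)=ab|cd.$$
Different diagonals give different quartets. For a set $H$ of diagonals, define
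$$Q(H)=\{q(e): e \mbox{ is a diagonal of }\Pi\mbox{ and } e\notin H\}.$$

For a phylogenetic $X$--tree $T$ and a vertex $u$ of $\Pi$, let $P_u$ be the path in $T$ between the two sides that meet at $u$. Thus $T$ displays $q(uv)$ exactly when $P_u$ and $P_v$ are disjoint.

The next lemma uses the fact that the intersection graph of a family of subtrees of a tree is \emph{chordal}, that is, each of its cycles of length at least four has a chord \cite{Bun74,Gav}.

\begin{lemma}\label{corr}
Let $H$ be a set of diagonals of $\Pi$.
\begin{itemize}
\item[(i)] For a triangulation $\Delta$ and a diagonal $e$, the tree $T_\Delta$ displays $q(e)$ if and only if $e\notin\Delta$.
\item[(ii)] $Q(H)$ is compatible if and only if $H$ contains a triangulation.
\item[(iii)] $Q(H)$ is definitive if and only if $H$ contains exactly one triangulation.
\end{itemize}
\end{lemma}

\begin{proof}
In $T_\Delta$, the interior vertices of $P_u$ are the triangles that have $u$ as a corner. So for a diagonal $uv$, the paths $P_u$ and $P_v$ meet exactly when some triangle has both $u$ and $v$ as corners, that is, when $uv\in\Delta$. This proves Part (i). It follows that $T_\Delta$ displays $Q(H)$ whenever $\Delta\subseteq H$, and that different triangulations have different dual trees.

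Now let $T$ be any binary tree that displays $Q(H)$. Let $G$ be the graph on the vertices of $\Pi$ in which $u$ and $v$ are adjacent if $P_u$ and $P_v$ meet in $T$. Every side of $\Pi$ is an edge of $G$, and every other edge of $G$ lies in $H$. Since $G$ is chordal, any sub-polygon with at least four vertices whose boundary lies in $G$ is cut in two by an edge of $G$. Repeating this, we see that every such sub-polygon can be triangulated within $G$. In particular $G$ contains a triangulation of $\Pi$, which proves Part (ii). Moreover, every diagonal that is an edge of $G$ belongs to a triangulation contained in $G$.

For Part (iii), it remains to show that $T=T_\Delta$ when $\Delta$ is the only triangulation in $H$. In this case, by the last observation, the edges of $G$ are the sides of $\Pi$ and the members of $\Delta$. So $G$ has no clique of size four.

Consider an interior edge of $T$, and the split of $X$ that it induces. Call a vertex $u$ of $\Pi$ a \emph{break} if the two sides at $u$ lie in different parts of this split. The number of breaks is even and positive. The breaks form a clique of $G$, since their paths all use the chosen edge. Hence there are exactly two breaks, $u$ and $v$. They are not adjacent in $\Pi$, because both parts of the split have at least two elements. So $uv\in\Delta$, and the split is the one that $uv$ induces in $T_\Delta$. The binary trees $T$ and $T_\Delta$ therefore have the same $n-3$ non-trivial splits, and $T=T_\Delta$.
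\end{proof}

Call a diagonal $e\notin H$ \emph{critical} for $H$ if $H\cup\{e\}$ contains a triangulation that uses $e$. By Lemma~\ref{corr}(i), the quartet $q(e)$ is then essential in $Q(H)$. So we want sets $H$ that contain no triangulation, or only one, and for which nearly every diagonal is critical.

In the first case, such sets with $O(n\log n)$ diagonals were found by Garber, Keller, Nissenbaum and Aviram \cite{GKNA} in their study of saturated convex geometric graphs. The case $s=0$ of the next proposition is essentially their result. We give a short construction that covers both cases.

\begin{proposition}\label{construct}
Let $s\in\{0,1\}$ and $N\geq4$. A convex $N$-gon has a set $H$ of diagonals that contains exactly $s$ triangulations, and for which all but at most $4N\log_2N$ of the $\binom N2$ pairs of vertices are critical diagonals.
\end{proposition}

\begin{proof}
We use induction on $N$. If $N\le9$, then $\binom N2\le4N\log_2N$. So we may take $H$ to be empty when $s=0$, and any triangulation when $s=1$.

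Let $N\geq10$. Write $N-2=k+m$ with $4\le k,m\le N/2$, and label the vertices in cyclic order as
$$\alpha,\ u_1,u_2,\ldots,u_k,\ \beta,\ v_m,v_{m-1},\ldots,v_1 .$$
Let $U$ be the polygon $u_1\cdots u_k$ and $V$ the polygon $v_1\cdots v_m$. Let $H_U$ and $H_V$ be the sets of diagonals of $U$ and $V$ given by the induction hypothesis, for the same value of $s$. We call $u_2,\ldots,u_{k-1}$ and $v_2,\ldots,v_{m-1}$ the \emph{inner} vertices, and we call any diagonal of the form $u_iv_j$ a \emph{rung}.

Let $H$ consist of
\begin{itemize}
\item the members of $H_U$ and $H_V$, together with $u_1u_k$ and $v_1v_m$;
\item the diagonals $\alpha w$ and $\beta w$, for every inner vertex $w$;
\item the three rungs $u_1v_1$, $u_1v_m$, $u_kv_m$ if $s=1$, or the four rungs $u_1v_2$, $u_kv_2$, $u_2v_1$, $u_2v_m$ if $s=0$.
\end{itemize}
Note that neither a side nor a member of $H$ joins $\alpha$ to $u_k$ or $v_m$, and that neither joins $\beta$ to $u_1$ or $v_1$.

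\medskip
\noindent{\bf Claim 1}: $H$ contains exactly $s$ triangulations.

Let $\Delta\subseteq H$ be a triangulation. Since $\alpha\beta\notin H$, the segment from $\alpha$ to $\beta$ crosses a non-empty sequence of rungs of $\Delta$. The first of these forms a triangle of $\Delta$ with $\alpha$, and the last forms one with $\beta$. Any two consecutive rungs are sides of a common triangle, and so share a vertex.

Suppose that $s=1$. The first rung must be $u_1v_1$ and the last must be $u_kv_m$, so the sequence is $u_1v_1,\ u_1v_m,\ u_kv_m$. Hence $\Delta$ also contains $v_1v_m$ and $u_1u_k$. It therefore consists of these five diagonals, a triangulation of $U$ contained in $H_U$, and a triangulation of $V$ contained in $H_V$. Conversely, any such choice is a triangulation contained in $H$. By induction there is exactly one.

Suppose that $s=0$. The rungs $u_1v_2$ and $u_kv_2$ share no vertex with $u_2v_1$ or $u_2v_m$. The first rung is $u_1v_2$ or $u_2v_1$, and the last is $u_kv_2$ or $u_2v_m$. So the sequence is either $u_1v_2,\ u_kv_2$ or $u_2v_1,\ u_2v_m$. In the first case $u_1u_k\in\Delta$, and so $H_U$ contains a triangulation of $U$. In the second case $H_V$ contains a triangulation of $V$. Both are impossible. This establishes Claim 1.

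\medskip
\noindent{\bf Claim 2}: Every rung $u_iv_j$ between inner vertices is critical for $H$.

Such a rung is not in $H$, and it cuts the polygon in two. Triangulate the part containing $\alpha$ by joining $\alpha$ to $u_2,\ldots,u_i$ and to $v_2,\ldots,v_j$. Triangulate the other part by joining $\beta$ to $u_i,\ldots,u_{k-1}$ and to $v_j,\ldots,v_{m-1}$. All these diagonals lie in $H$.

\medskip
\noindent{\bf Claim 3}: Every diagonal that is critical for $H_U$ or for $H_V$ is critical for $H$.

Let $e$ be critical for $H_U$, and take a triangulation of $U$ in $H_U\cup\{e\}$ that uses $e$. If $s=1$, extend it by the five diagonals found in Claim 1 and the triangulation of $V$ in $H_V$. If $s=0$, extend it by
$$u_1u_k,\quad u_1v_2,\quad u_kv_2,\quad \alpha v_2,\quad \beta v_2,\ \ldots,\ \beta v_{m-1}.$$
In each case the result is a triangulation in $H\cup\{e\}$ that uses $e$. The argument for $H_V$ is the same, with the roles of $U$ and $V$ exchanged.

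\medskip
We now count the pairs that are not critical. By Claim 3 and induction, at most $4(k+m)\log_2(N/2)$ of them lie within $U$ or within $V$. At most $2N$ contain $\alpha$ or $\beta$. By Claim 2, the rest are rungs that contain one of $u_1,u_k,v_1,v_m$, and there are at most $2N$ of these. The total is at most
$$4N(\log_2N-1)+4N=4N\log_2N.\qedhere$$
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{main}]
Apply Proposition~\ref{construct} to $\Pi$ with $s=0$. By Lemma~\ref{corr}, the set $Q(H)$ is incompatible, so it has a minimally incompatible subset $Q$. This subset contains every essential member of $Q(H)$, since a subset that omits an essential quartet is compatible. Hence
$$|Q|\geq\binom n2-4n\log_2n.$$

With $s=1$, the set $Q(H)$ is definitive. A subset that omits an essential quartet is displayed by a second tree. So any minimally definitive subset of $Q(H)$ satisfies the same bound.
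\end{proof}

\section{The general case (trees and characters)}\label{general}

The upper bound does not depend on the input consisting of quartets. A phylogenetic $X$--tree $T$ \emph{displays} a phylogenetic tree $T'$ with leaf set $Y\subseteq X$ if the restriction of $T$ to $Y$ refines $T'$. This holds exactly when $T$ displays every quartet that $T'$ displays \cite{SS}.

A \emph{character} is a partition of a subset of $X$ into blocks, called \emph{states}. It is \emph{convex} on $T$ if the subtrees of $T$ spanned by different states are vertex-disjoint. A state of size one spans a leaf that lies in no other such subtree, and a larger state spans the union of the paths between its elements. So convexity holds exactly when $T$ displays every quartet $ab|cd$ with $a,b$ in one state and $c,d$ in another.

We refer to trees and characters together as \emph{constraints}. We say that $T$ \emph{satisfies} a constraint $C$ if it displays the set $Q_C$ of quartets just associated with $C$. A collection of constraints is \emph{compatible} if some tree satisfies all of them.

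\begin{thm}\label{all}
Every collection $\cC$ of constraints on $X$ has a subcollection $\cC'$ of size at most $\binom{n-2}2+1$ that is satisfied by exactly the same binary $X$--trees as $\cC$. If $\cC$ is compatible, then $\cC'$ can be chosen to have size at most $\binom{n-2}2$.
\end{thm}

\begin{proof}
Start with $\cC'=\emptyset$ and examine the members of $\cC$ in turn. Put $Q'=\bigcup_{C\in\cC'}Q_C$, and add a member $C$ to $\cC'$ whenever
$$\rk(Q'\cup Q_C)>\rk(Q').$$
Stop as soon as $\rk(Q')>\binom{n-2}2$, or when $\cC$ is exhausted. Each addition raises the rank, so $|\cC'|\le\binom{n-2}2+1$.

If the rank exceeds $\binom{n-2}2$, then $\cC'$ is incompatible by Proposition~\ref{matroid}(iii), and so is $\cC$. Otherwise $|\cC'|\le\binom{n-2}2$, and by Proposition~\ref{matroid}(i) every binary tree that satisfies $\cC'$ also satisfies each member that was passed over.
\end{proof}

Since quartets are constraints, Theorem~\ref{main} shows that these bounds are asymptotically best possible.

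\subsection{The case of six states}

Now fix the number of states instead of the number of species. An \emph{$r$-state character} is a partition of the whole of $X$ into at most $r$ states. Let $f(r)$ be the supremum, over all $X$, of the sizes of the minimally incompatible sets of $r$-state characters. As mentioned in the introduction, $f(2)=2$, $f(3)=3$, and $f(r)=\infty$ for $r\geq8$.

\begin{thm}\label{six}
For every $t\geq1$, there is an incompatible set of $6$-state characters on $3t+6$ species in which every incompatible subset has more than $t$ members. Consequently, $f(r)=\infty$ for all $r\geq6$.
\end{thm}

To prove this, we express characters in terms of the polygon $\Pi$. Let $F$ be a set of at least two vertices of $\Pi$. Cutting the boundary at these vertices partitions the sides into $|F|$ intervals, and so defines an $|F|$-state character $\chi_F$. An \emph{arc} of $F$ is a connected component of the graph obtained from the boundary cycle by deleting the vertices in $F$. We say that $F$ \emph{forbids} the diagonal $uv$ if $u$ and $v$ lie in different arcs of $F$. In particular, $F$ never forbids a diagonal that has an end in $F$.

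\begin{lemma}\label{forbid}
Let $F_1,\ldots,F_p$ be sets of at least two vertices of $\Pi$. The characters $\chi_{F_1},\ldots,\chi_{F_p}$ are compatible if and only if some triangulation contains no diagonal that is forbidden by any $F_i$.
\end{lemma}

\begin{proof}
The states of $\chi_F$ with at least two elements correspond to the arcs of $F$. The subtree spanned by such a state is the union of the paths $P_u$ over the vertices $u$ of its arc. So $\chi_F$ is convex on $T$ if and only if $T$ displays $q(uv)$ for every diagonal $uv$ that $F$ forbids. Now apply Lemma~\ref{corr}(ii), with $H$ the set of diagonals that no $F_i$ forbids.
\end{proof}

As in \cite{IJK}, the construction uses two staggered patterns of cherries, and prevents a tree from changing from one pattern to the other. The saving in states comes from using cherries along only one side of the polygon.

\begin{proof}[Proof of Theorem~\ref{six}]
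Let $\Pi$ have the $3t+6$ vertices
$$u_0,u_1,\ldots,u_{2t+1},\ v_{t+3},v_{t+2},\ldots,v_0$$
in cyclic order. For $0\le k\le t$, put
$$J(2k)=\{k,k+1\}\quad\mbox{and}\quad J(2k+1)=\{k+2,k+3\}.$$
For $0\le i\le 2t+1$, let
$$F_i=\{u_h: 0<|h-i|\le2\}\cup\{v_j:j\in J(i)\},$$
where $h$ ranges over $0,\ldots,2t+1$. Then $|F_i|\le6$. The arcs of $F_i$ are the non-empty sets among
$$\{u_i\},\qquad L_i=\{u_h:h\le i-3\}\cup\{v_j:j<\min J(i)\},$$
$$R_i=\{u_h:h\geq i+3\}\cup\{v_j:j>\max J(i)\}.$$
In particular, $F_i$ forbids $u_iv_j$ whenever $j\notin J(i)$. By a \emph{rung} we now mean any segment $u_hv_j$, including the two sides $u_0v_0$ and $u_{2t+1}v_{t+3}$.

\medskip
\noindent{\bf Claim 1}: The characters $\chi_{F_0},\ldots,\chi_{F_{2t+1}}$ are incompatible.

Otherwise, by Lemma~\ref{forbid}, there is a triangulation in which every rung $u_hv_j$ has $j\in J(h)$. This condition also holds for the two rungs that are sides. List the rungs in the order in which they are met by a segment from the midpoint of $u_0v_0$ to the midpoint of $u_{2t+1}v_{t+3}$. Consecutive rungs share a vertex, and neither index ever decreases.

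The index $h$ starts even and finishes odd. So some two consecutive rungs have the form $u_{2k}v_j$ and $u_{2l+1}v_j$ with $l\geq k$. Then $j\le k+1$ and $j\geq l+2$, which is a contradiction.

\medskip
\noindent{\bf Claim 2}: For each $0\le k\le t$, the characters $\chi_{F_i}$ with $i\ne2k$ are compatible.

Consider the following rungs:
\begin{itemize}
\item $u_hv_j$ for all even $h\le 2k$ and all $j\in J(h)$;
\item $u_{2k}v_{k+2}$;
\item $u_hv_j$ for all odd $h\geq2k+1$ and all $j\in J(h)$.
\end{itemize}
In this order they lead from $u_0v_0$ to $u_{2t+1}v_{t+3}$, and each step increases either $j$ by one, or $h$ by one, or $h$ by two. Add the diagonal $u_hu_{h+2}$ for each step of the last kind. Together with the rungs that are not sides, these diagonals form a triangulation $\Delta$. We check that $F_i$ forbids none of its members when $i\neq2k$.

A diagonal $u_hu_{h+2}$ either has an end in $F_i$, or has both ends in $L_i$, or has both ends in $R_i$. So it is not forbidden.

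Next consider a rung $u_hv_j$ of $\Delta$. If $h=i$, then $j\in J(i)$ since $i\neq 2k$, and so $v_j\in F_i$. If $0<|h-i|\le2$, then $u_h\in F_i$. For the remaining cases, note that
$$\frac h2\le j\le\frac{h+5}2,\qquad \max J(i)\geq\frac{i+2}2,\qquad \min J(i)\le\frac{i+3}2 .$$
If $h\le i-3$, these give $j\le\max J(i)$, so $u_h\in L_i$ and $v_j\in L_i\cup F_i$. If $h\geq i+3$, they give $j\geq\min J(i)$, so $u_h\in R_i$ and $v_j\in R_i\cup F_i$. In no case is the rung forbidden, and Claim 2 follows from Lemma~\ref{forbid}.

\medskip
By Claim 2, every incompatible subset contains the $t+1$ distinct characters $\chi_{F_0},\chi_{F_2},\ldots,\chi_{F_{2t}}$. Taking a minimally incompatible subset gives $f(6)>t$.
\end{proof}

\section{Algorithms and sparsification}

The proof of Theorem~\ref{all} is a polynomial-time algorithm. Each constraint contributes $O(n^4)$ linear forms in $\binom n2$ variables, and ranks are computed by Gaussian elimination. The constraints can be read once, in any order, while storing only those that are kept and a basis of $O(n^2)$ forms. The algorithm does not decide compatibility, which is NP-complete. It returns an equivalent input whose size depends only on the number of species.

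In practice, estimated gene trees are seldom compatible. Methods such as ASTRAL \cite{Mir} therefore look for a binary tree that conflicts with as few of their quartets as possible. For a list $Q$ of quartets, with repetitions allowed, let $\cost_Q(T)$ be the number of members of $Q$ that $T$ does not display. For a weighted list, let it be their total weight. Although $Q$ may involve of the order of $n^4$ different quartets, far fewer suffice to approximate this function. We use the following consequence of the code sparsification theorem of Khanna, Putterman and Sudan \cite{KPS}.

\begin{thm}[\cite{KPS}]\label{code}
There is a constant $c$ with the following property. Let $p$ be a prime, let $W\subseteq\F_p^m$ be a linear subspace of dimension at most $k$, and let $0<\varepsilon<1$. Then one can give positive weights to at most $\varepsilon^{-2}k\log^c(2kmp/\varepsilon)$ of the $m$ coordinates so that, for every $w\in W$, the total weight of the chosen coordinates at which $w$ is non-zero is within a factor $1\pm\varepsilon$ of the number of non-zero coordinates of $w$.
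\end{thm}

\begin{thm}\label{sparse}
Let $Q$ be a list of $m$ quartets with leaves in $X$, and let $0<\varepsilon<1$. There is a weighted sublist $Q'$ of size $\varepsilon^{-2}n^2\log^{O(1)}(nm/\varepsilon)$ such that
$$(1-\varepsilon)\,\cost_Q(T)\le\cost_{Q'}(T)\le(1+\varepsilon)\,\cost_Q(T)$$
for every binary $X$--tree $T$. On the other hand, there is a set $Q$ for which every such $Q'$ has at least $\binom n2-4n\log_2n$ members.
\end{thm}

\begin{proof}
Choose a prime $p$ with $2n<p<4n$. The forms $\lambda_q$ have integer coefficients, so we may define
$$W=\{(\lambda_q(\delta))_{q\in Q}\ :\ \delta:\textstyle\binom X2\to\F_p\}.$$
This is a subspace of $\F_p^m$ of dimension at most $\binom n2$.

Give each edge of a binary tree $T$ length one. By Lemma~\ref{four}, the integer $\lambda_q(\delta_{T,\ell})$ is zero if $T$ displays $q$, and otherwise has absolute value between $2$ and $2(n-3)$. So the reduction of $\delta_{T,\ell}$ modulo $p$ gives a vector of $W$ whose non-zero coordinates are precisely the quartets that $T$ does not display. The first statement now follows from Theorem~\ref{code}.

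For the second, let $Q$ be a minimally incompatible set of size $I(n)$. Each $q\in Q$ is the only member of $Q$ that some binary tree fails to display. If $q$ were omitted from $Q'$, this tree would have cost $1$ for $Q$ and cost $0$ for $Q'$.
\end{proof}

In particular, a tree that is optimal for $Q'$ is within a factor $(1+\varepsilon)/(1-\varepsilon)$ of optimal for $Q$.

\section{Discussion}

A flexible pattern of taxon coverage is one on which no conflict can ever be observed. Our results describe how widely a conflict can be spread when it does occur. A contradiction among unrooted trees never needs as many as $n^2/2$ of them, but it can need almost that many quartets, with the removal of any one restoring compatibility. For characters with six or more states, no test that looks only at subsets of bounded size can certify compatibility.

Two questions remain open. The first concerns the second-order term in Theorem~\ref{main}. We have shown that $\binom n2-I(n)$ and $\binom n2-D(n)$ are at least linear in $n$ and at most of order $n\log n$.

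For sets of the form $Q(H)$, the order $n\log n$ cannot be improved. To see this, suppose that $Q(H)$ is minimally incompatible or minimally definitive, so that every diagonal outside $H$ is critical. Number the vertices consecutively, and consider the graph formed by $H$ and the sides. Any two vertices are adjacent in this graph or have a common neighbour between them. So when an interval of vertices is halved, every vertex in one of the two halves has a neighbour in the other half. Applying this recursively, as in the standard lower bound for two-step shortcuts of a path \cite{AS}, gives $|H|=\Omega(n\log n)$. We expect the same order for arbitrary quartet sets, but we have not proved it.

The second question is whether $f(4)$ and $f(5)$ are finite. These are the cases of DNA characters, without and with a gap state, and Theorem~\ref{six} does not decide them.

\end{document}
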